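\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
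\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Cohomology of vector bundles on the moduli space of parabolic
connections on $\bP^1$ minus $n$ points via Hecke modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cM$ be the moduli stack of $\bnu$-$\fsl_2$-parabolic connections on
$\bP^1$ with $n$ poles. For $n=5$, Matsubara showed that the tensor product
of the fibers of the universal bundle at four distinct points has no
cohomology on $\cM$. We give a short proof of this theorem, which uses a Hecke
modification at one of the points and needs no compactification, spectral
curve or Fourier--Mukai transform. The same proof works for all $n\geq 4$ and
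$2(n-3)$ points, and so confirms a conjecture of Matsubara.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

This paper concerns the moduli stack $\cM$ of rank two logarithmic connections
on $\bP^1$ with $n$ poles, trivial determinant and prescribed generic
exponents. Each point $x\in\bP^1$ gives a rank two bundle $\xi_x$ on $\cM$,
the restriction of the universal bundle to $\{x\}\times\cM$. In Arinkin's
treatment of the tamely ramified geometric Langlands correspondence
\cite{A01}, a basic step is to show that tensor products of these bundles have
no cohomology.

Arinkin proved this for $n=4$ and two distinct points
\cite[Theorem 2 (i)]{A01}. Matsubara proved it for $n=5$ and four distinct
points \cite[Theorem 1.2]{Mat}, and conjectured it for all $n$ and $2(n-3)$
distinct points \cite[Conjecture 6.3]{Mat}. The proof in \cite{Mat}, the only
one for $n=5$ that we know of, compactifies $\cM$ by $\epsilon$-connections.
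The boundary is handled by the Fourier--Mukai theory of twisted compactified
Jacobians \cite{A13,MSY}. The compactification is handled by relating it,
through several blow-ups along sixteen curves, to
$\bP^2\times(\bP^2)^{\vee}$, in continuation of Loray--Saito \cite{LS}.

We replace both parts by one observation. Connections form an affine bundle
over a stack of vector bundles, so functions on them are filtered by degree. A
Hecke modification at one of the chosen points identifies the cohomology
contributed by degree $k$ with that contributed by degree $k-1$, for bundles
of the opposite parity. There are no functions of degree $-1$, so every
contribution is zero. Apart from this, the proof uses the cohomology of line
bundles on $\bP^1$, a Koszul complex, and a count of weights at a single
point.

\subsection{Summary of main results}

Let $n\geq4$, and let $D=t_1+\dots+t_n$ be a reduced divisor on the complex
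projective line. Put $\Omega:=\Omega^1_{\bP^1}(D)\simeq\cO(n-2)$. As in
\cite{Mat}, choose $\nu_1,\dots,\nu_n\in\bC$ with $2\nu_i\notin\bZ$ and
\begin{equation}\label{generic}
 \pm\nu_1\pm\dots\pm\nu_n\notin\bZ\quad\text{for all choices of signs.}
\end{equation}

\begin{Def}\label{def:conn}
Consider triples $(L,\nabla,\varphi)$ formed by a rank two bundle $L$ on
$\bP^1$, a connection $\nabla\colon L\ra L\otimes\Omega$, and an isomorphism
$\varphi\colon\det L\xrightarrow{\sim}\cO$ which carries $\det\nabla$ to $d$.
Such a triple is a \textbf{$\bnu$-$\fsl_2$-parabolic connection} if
$\res_{t_i}\nabla$ has characteristic polynomial $T^2-\nu_i^2$ for every $i$.
\end{Def}

We write $\cM$ for their moduli stack. On $\cM$, and on every other stack of
bundles below, $\xi_y$ denotes the vector bundle with fiber $L_y$. Our main
result is the following.

\begin{Thm}\label{main}
Let $1\leq m\leq 2(n-3)$, and let $x_1,\dots,x_m\in\bP^1$ satisfy
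$x_1\neq x_j$ for all $j\geq2$. Then
\begin{equation*}
 H^i(\cM,\xi_{x_1}\otimes\dots\otimes\xi_{x_m})=0
 \quad\text{for all } i\geq0.
\end{equation*}
\end{Thm}

The points are allowed to lie in $D$. Taking $n=5$ and $m=4$ gives the main
theorem of \cite{Mat}, and taking $m=2(n-3)$ gives \cite[Conjecture 6.3]{Mat}.
Since $x_2,\dots,x_m$ need not be distinct, we also obtain the generic
orthogonality of \cite[Theorem 6.2]{Mat} for all $n$
(Corollary \ref{orthogonality}). The other topics of \cite{Mat}, namely the
cohomology of $\cO_{\cM}$ and the geometry of the compactification, are
neither used nor treated here.

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Set $x:=x_1$, and let $\fsl(L)$ be the sheaf of traceless endomorphisms of
$L$.

\begin{Def}
For $e\in\bZ$, let $\cB_e$ be the stack of pairs $(L,\varphi)$, where $L$ is a
rank two bundle on $\bP^1$ with $H^1(\fsl(L)\otimes\Omega)=0$ and
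$\varphi\colon\det L\xrightarrow{\sim}\cO(-e\,x)$.
\end{Def}

If $L=\cO(a)\oplus\cO(b)$ and $\delta:=a-b\geq0$, then
\begin{equation}\label{splitting}
 \fsl(L)\otimes\Omega\simeq\cO(n-2+\delta)\oplus\cO(n-2)\oplus\cO(n-2-\delta),
\end{equation}
so the condition on $H^1$ says that $\delta\leq n-1$. Thus $\cB_e$ is open in
the smooth stack of all bundles with determinant $\cO(-e\,x)$, and it is of
finite type because it has finitely many points. By cohomology and base
change, the spaces $H^0(\fsl(L)\otimes\Omega)$ of Higgs fields form a vector
bundle $\cE$ on $\cB_e$. Put
\begin{equation*}
 S^k:=\Sym^k\cE^{\vee}\ \ (k\geq0),\qquad S^{-1}:=0,\qquad
 \cF:=\xi_{x_1}\otimes\dots\otimes\xi_{x_m}.
\end{equation*}
We call a sheaf \emph{acyclic} if all its cohomology groups, including $H^0$,
vanish. The theorem rests on two propositions.

\begin{Prop}\label{shift}
Under the hypotheses of Theorem \ref{main}, for all $e,i\in\bZ$ and $k\geq0$,
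\begin{equation*}
 H^i(\cB_e,\cF\otimes S^k)\simeq H^i(\cB_{e+1},\cF\otimes S^{k-1}).
\end{equation*}
\end{Prop}

\begin{Prop}\label{reduction}
Forgetting $\nabla$ defines a morphism $\cM\ra\cB_0$. If $V$ is a vector
bundle on $\cB_0$ and $V\otimes S^k$ is acyclic for every $k\geq0$, then the
pull-back of $V$ to $\cM$ is acyclic.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{main}]
Applying Proposition \ref{shift} $k+1$ times gives
\begin{equation*}
 H^i(\cB_0,\cF\otimes S^k)\simeq H^i(\cB_{k+1},\cF\otimes S^{-1})=0 .
\end{equation*}
Hence Proposition \ref{reduction} applies to $V=\cF$.
\end{proof}

Several ingredients have a history. The use of the Hecke correspondence to
compute the cohomology of universal bundles goes back to Narasimhan--Ramanan
\cite{NR}. Lee--Narasimhan \cite[Theorem 4.3]{LN} apply it to fourfold
products on moduli spaces of stable bundles in higher genus, including the
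case where one point differs from the other three. Hecke correspondences for
Higgs bundles are a standard tool in the Dolbeault form of geometric
Langlands; see for example \cite{Toda}. Lemma \ref{weight} is an instance of
Teleman's weight argument \cite[Section 2]{Tel}, part of which he attributes
to Ramadas. The filtration behind Proposition \ref{reduction} is the
counterpart of the pole order filtration in \cite{A01,Mat}, and similar
passages to Higgs fields occur in Frenkel--Teleman \cite{FT}. What we add is
the shift of degree in Proposition \ref{shift}, which we have not found in the
literature.

\subsection{Outline of the paper}

Section \ref{sec:weights} gives a criterion for removing a point from a stack
without changing cohomology. Proposition \ref{shift} is proved in
Section \ref{sec:B}, and Proposition \ref{reduction} in Section \ref{sec:M}.
Section \ref{sec:orth} contains the application to orthogonality.

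\section{Cohomology with support at a point}\label{sec:weights}

This section proves the case of Teleman's argument that we need.

\subsubsection*{Notations}
All stacks below are algebraic, of finite type over $\bC$, and have affine
diagonal. Pull-backs of vector bundles are denoted by the same letter.
Quasi-coherent cohomology on such stacks commutes with filtered colimits
\cite[Tag 0GQX]{Stacks}. Consequently:
\begin{itemize}
 \item[$(*)$] if a quasi-coherent sheaf is the union of quasi-coherent
 subsheaves $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ and every
 $F_r/F_{r-1}$ is acyclic, then the sheaf is acyclic.
\end{itemize}

Let $A=\Gm\ltimes U$, where $U$ is a vector space on which $\Gm$ acts with
positive weights. A vector bundle on the classifying stack $BA$ is a
representation of $A$, and its \emph{weights} are those of $\Gm\subset A$.

\begin{Lem}\label{weight}
Let $\cZ\simeq BA$ be a closed substack of a smooth stack $\cX$. Assume that
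its normal bundle $N$ has rank $c\geq1$ and that $-2$ is the only weight of
$N$. If $V$ is a vector bundle on $\cX$ and all weights of $V|_{\cZ}$ are less
than $2c$, then the restriction map
$H^{\bullet}(\cX,V)\ra H^{\bullet}(\cX\setminus\cZ,V)$ is an isomorphism.
\end{Lem}

\begin{proof}
First, a representation $W$ of $A$ with only negative weights is acyclic on
$BA$. Indeed, $H^{\bullet}(A,W)=H^{\bullet}(U,W)^{\Gm}$, and the standard
complex $W\otimes\bC[U]^{\otimes\bullet}$ computing $H^{\bullet}(U,W)$ has
only negative weights.

Since $\cZ$ is smooth of codimension $c$, the only nonzero local cohomology
sheaf of $V$ along $\cZ$ is $V\otimes\cH^c_{\cZ}(\cO)$. We must show that it
is acyclic. Filter $\cH^c_{\cZ}(\cO)$ by the subsheaves killed by $I^{r+1}$,
where $I$ is the ideal of $\cZ$. The successive quotients are
\begin{equation*}
 \mathcal{E}xt^c_{\cO}(I^r/I^{r+1},\cO)=\det N\otimes\Sym^rN,\qquad r\geq0.
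\end{equation*}
(This standard description is canonical and commutes with smooth pull-back, so
it holds on stacks.) The weights of $V|_{\cZ}\otimes\det N\otimes\Sym^rN$ are
less than $2c-2c-2r\leq0$. The first paragraph and $(*)$ finish the proof.
\end{proof}

\section{Bundles $\xi_x$ on $\cB_e$}\label{sec:B}

The goal of this section is Proposition \ref{shift}. Write
$\cG:=\xi_{x_2}\otimes\dots\otimes\xi_{x_m}$, so that $\cF=\xi_x\otimes\cG$.
Fix once and for all bases of the fibers of $\cO(x)$ and $\Omega$ at $x$. Then
$\varphi$ trivializes $\det\xi_x$ on every $\cB_e$.

\subsection{The Hecke modification}

Let $p\colon\cP_e\ra\cB_e$ be the $\bP^1$-bundle of lines $l\subset L_x$, and
let $Q$ be the line bundle on $\cP_e$ with fiber $L_x/l$. The line bundle with
fiber $l$ is then $Q^{-1}$, and the relative canonical bundle of $p$ is
$Q^{-2}$. By relative Serre duality and $\xi_x^{\vee}\simeq\xi_x$,
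\begin{equation}\label{push}
 Rp_*Q=\xi_x,\qquad Rp_*Q^{-1}=0,\qquad Rp_*Q^{-3}\simeq\xi_x[-1].
\end{equation}

Let $\fsl(L,l)\subset\fsl(L)$ be the subsheaf of endomorphisms whose value at
$x$ preserves $l$. The quotient is the skyscraper sheaf $\Hom(l,L_x/l)$. Hence
evaluation of Higgs fields at $x$ gives a map
\begin{equation*}
 \ev\colon\cE\ra Q^{2}
\end{equation*}
on $\cP_e$, whose kernel and cokernel at a point are $H^0$ and $H^1$ of
$\fsl(L,l)\otimes\Omega$.

Let $\cU_e\subset\cP_e$ be the open substack on which $\ev$ is surjective.
Since $H^1(\fsl(L,l)\otimes\Omega)$ always surjects onto
$H^1(\fsl(L)\otimes\Omega)$, this is the stack of \emph{all} triples
$(L,\varphi,l)$ with determinant $\cO(-e\,x)$ such that
\begin{equation}\label{Ucondition}
 H^1(\fsl(L,l)\otimes\Omega)=0 .
\end{equation}
On $\cU_e$, the kernel $\cK$ of $\ev$ is the vector bundle with fiber
$H^0(\fsl(L,l)\otimes\Omega)$. Put $T^k:=\Sym^k\cK^{\vee}$. The exact sequence
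$0\ra Q^{-2}\ra\cE^{\vee}\ra\cK^{\vee}\ra0$ yields, for every $k\geq0$, an
exact sequence
\begin{equation}\label{koszul}
 0\ra Q^{-2}\otimes S^{k-1}\ra S^k\ra T^k\ra0\qquad\text{on }\cU_e .
\end{equation}

\begin{Lem}\label{hecke}
There is an isomorphism $h\colon\cU_e\xrightarrow{\sim}\cU_{e+1}$ such that
\begin{equation*}
 h^*Q^{-1}\simeq Q,\qquad h^*\cG\simeq\cG,\qquad h^*T^k\simeq T^k .
\end{equation*}
\end{Lem}

\begin{proof}
Send $(L,l)$ to $(L',l')$, where
\begin{equation*}
 L':=\Ker(L\ra L_x/l),\qquad l':=\Ker(L'_x\ra L_x).
\end{equation*}
This makes sense in families, and $\det L'=(\det L)(-x)$. Performed twice, the
operation is tensoring with $\cO(-x)$, so it is invertible.

The sheaf $\fsl(L,l)$ consists of the traceless endomorphisms, with poles
allowed at $x$, that preserve both $L$ and $L'$. Likewise $\fsl(L',l')$
consists of those preserving both $L'$ and $L(-x)$. Preserving $L$ is the same
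as preserving $L(-x)$, so $\fsl(L',l')=\fsl(L,l)$. Therefore the operation and
its inverse respect \eqref{Ucondition}, and they identify the bundles $\cK$.
Next, $L'_x/l'=l$ gives $h^*Q\simeq Q^{-1}$. Finally, $L'$ and $L$ agree away
from $x$, and $x_j\neq x$ for $j\geq2$, so $h^*\cG\simeq\cG$.
\end{proof}

\subsection{The complement of $\cU_e$}

\begin{Lem}\label{three}
For all $e,i\in\bZ$ and $k\geq-1$,
\begin{itemize}
 \item[(1)] $H^i(\cU_e,Q\otimes\cG\otimes S^k)\simeq H^i(\cB_e,\cF\otimes S^k)$,
 \item[(2)] $H^i(\cU_e,Q^{-1}\otimes\cG\otimes S^k)=0$,
 \item[(3)] $H^{i+1}(\cU_e,Q^{-3}\otimes\cG\otimes S^k)\simeq
             H^i(\cB_e,\cF\otimes S^k)$.
\end{itemize}
\end{Lem}

\begin{proof}
With $\cP_e$ in place of $\cU_e$, these statements follow from \eqref{push}
and the projection formula. It remains to show that, for $j\geq-3$, the bundle
$V:=Q^j\otimes\cG\otimes S^k$ has the same cohomology on $\cP_e$ and on
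$\cU_e$.

We first find the complement of $\cU_e$. Let $L=\cO(a)\oplus\cO(b)$ with
$0\leq\delta=a-b\leq n-1$. If $\delta\leq n-2$, then \eqref{splitting} is
globally generated, so $\ev$ is surjective for every $l$. If $\delta=n-1$, the
last summand of \eqref{splitting} is $\cO(-1)$, and the values at $x$ of the
Higgs fields form the Borel subalgebra preserving $\cO(a)_x$. This subalgebra
preserves no other line. So either $\cU_e=\cP_e$, and we are done, or the
complement is the single point
\begin{equation*}
 L=\cO(a)\oplus\cO(b),\qquad a-b=n-1,\qquad l=\cO(a)_x .
\end{equation*}

With its reduced structure, this closed point is $BA$ for the automorphism
group $A=\Gm\ltimes\Hom(\cO(b),\cO(a))$. Here $t\in\Gm$ acts on $L$ by
$\mathrm{diag}(t,t^{-1})$, so $\Hom(\cO(b),\cO(a))$ has weight $2$. We have
\begin{equation*}
 \fsl(L,l)\simeq\cO(n-1)\oplus\cO\oplus\cO(-n),
\end{equation*}
and the three summands have weights $2,0,-2$. The normal bundle of $BA$ is the
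deformation space $H^1(\fsl(L,l))=H^1(\cO(-n))$. It has rank $c=n-1$ and
weight $-2$.

Now consider the weights of $V$ at this point. The fiber of $Q$ is $\cO(b)_x$,
of weight $-1$, so $Q^j$ has weight at most $3$. Each $\xi_y$ has weights
$\pm1$, so $\cG$ has weights at most $m-1$. All Higgs fields are upper
triangular, so $\cE$ has weights $0$ and $2$, and $S^k$ has weights at most
$0$. In total, the weights of $V$ are at most
\begin{equation*}
 3+(m-1)\leq 2n-4<2c,
\end{equation*}
and Lemma \ref{weight} applies.
\end{proof}

\subsection{Calculation of the cohomology over $\cB_e$}

\begin{proof}[Proof of Proposition \ref{shift}]
Tensor \eqref{koszul} with $Q\otimes\cG$ on $\cU_e$, and with
$Q^{-1}\otimes\cG$ on $\cU_{e+1}$:
\begin{gather*}
 0\ra Q^{-1}\otimes\cG\otimes S^{k-1}\ra Q\otimes\cG\otimes S^k
   \ra Q\otimes\cG\otimes T^k\ra0,\\
 0\ra Q^{-3}\otimes\cG\otimes S^{k-1}\ra Q^{-1}\otimes\cG\otimes S^k
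   \ra Q^{-1}\otimes\cG\otimes T^k\ra0 .
\end{gather*}
By Lemma \ref{three} (2), the left term of the first sequence and the middle
term of the second are acyclic. Hence
\begin{align*}
 H^i(\cB_e,\cF\otimes S^k)
 &\simeq H^i(\cU_e,Q\otimes\cG\otimes S^k)
   &&\text{(Lemma \ref{three} (1))}\\
 &\simeq H^i(\cU_e,Q\otimes\cG\otimes T^k)
   &&\text{(first sequence)}\\
 &\simeq H^i(\cU_{e+1},Q^{-1}\otimes\cG\otimes T^k)
   &&\text{(Lemma \ref{hecke})}\\
 &\simeq H^{i+1}(\cU_{e+1},Q^{-3}\otimes\cG\otimes S^{k-1})
   &&\text{(second sequence)}\\
 &\simeq H^i(\cB_{e+1},\cF\otimes S^{k-1})
   &&\text{(Lemma \ref{three} (3)).}\qedhere
\end{align*}
\end{proof}

\begin{Rem}
In this section $D$ entered only through the degree of $\Omega$. This is why
points $x_j\in D$ need no separate treatment.
\end{Rem}

\section{Bundles $\xi_x$ on $\cM$}\label{sec:M}

Here we present $\cM$ as a complete intersection in an affine bundle over
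$\cB_0$, and deduce Proposition \ref{reduction}.

\subsection{Equations for $\cM$}

Let $\cC$ be the stack of triples $(L,\nabla,\varphi)$ as in
Definition \ref{def:conn}, with $(L,\varphi)\in\cB_0$ and with no condition on
the residues $R_i:=\res_{t_i}\nabla\in\fsl(L_{t_i})$. For any family of pairs
$(L,\varphi)$, the local connections compatible with $\varphi$ form a torsor
under $\fsl(L)\otimes\Omega$. On $\cB_0$ the $H^1$ of this sheaf vanishes, so
the forgetful map $\pi\colon\cC\ra\cB_0$ is a torsor under $\cE$. In
particular $\pi$ is affine and $\cC$ is smooth. Define
\begin{equation*}
 f_i:=\tfrac12\tr(R_i^2)-\nu_i^2\in H^0(\cC,\cO_{\cC}),\qquad i=1,\dots,n.
\end{equation*}

The next lemma is the usual argument for the irreducibility of these
connections and the smoothness of $\cM$ (compare \cite{AL97}). We include it
for completeness.

\begin{Lem}\label{equations}
$\cM$ is the closed substack of $\cC$ defined by $f_1=\dots=f_n=0$, and
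$df_1,\dots,df_n$ are linearly independent at each of its points.
\end{Lem}

\begin{proof}
The residues of a logarithmic connection on a line bundle add up to minus its
degree. By \eqref{generic}, therefore, no line bundle has a connection with
poles on $D$ and residue $\nu_i$ or $-\nu_i$ at each $t_i$.

Let $(L,\nabla,\varphi)\in\cM$, with $L=\cO(a)\oplus\cO(b)$ and $a\geq b$. By
what was just said, $\cO(a)$ is not $\nabla$-invariant. So the $\cO$-linear
map $\cO(a)\ra\cO(b)\otimes\Omega$ induced by $\nabla$ is nonzero, and
$a-b\leq n-2$. Thus $(L,\varphi)\in\cB_0$, which gives the first assertion.

Suppose that $\sum c_i\,df_i=0$ at this point. Differentiating along the fiber
of $\pi$, we get
\begin{equation*}
 \sum_{i=1}^n\tr(c_iR_i\cdot\res_{t_i}\theta)=0
 \quad\text{for all }\theta\in H^0(\fsl(L)\otimes\Omega).
\end{equation*}
Under Serre duality
$H^0(\fsl(L)\otimes\Omega)^{\vee}=H^1(\fsl(L)(-D))$, the functional on the
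left is the obstruction to extending $(c_iR_i)_i$ from $D$ to a global section
of $\fsl(L)$. Hence there is $u\in H^0(\fsl(L))$ with $u(t_i)=c_iR_i$ for all
$i$.

The characteristic polynomial of $u$ is constant on $\bP^1$. If some $c_i$ is
nonzero, it has two distinct roots $\pm c_i\nu_i$. Then all $c_j$ are nonzero,
and $L=L^+\oplus L^-$ is the sum of the eigenbundles of $u$, whose fibers at
each $t_j$ are the eigenlines of $R_j$. Restricting $\nabla$ to $L^+$ and
projecting to $L^+\otimes\Omega$ gives a connection on $L^+$ with residues
$\pm\nu_j$. This is impossible, so all $c_i$ vanish.
\end{proof}

\subsection{Calculation of the cohomology over $\cM$}

\begin{proof}[Proof of Proposition \ref{reduction}]
The morphism $\cM\ra\cB_0$ exists by Lemma \ref{equations}. Since $\pi$ is
affine,
\begin{equation*}
 H^{\bullet}(\cC,V)=H^{\bullet}(\cB_0,V\otimes\pi_*\cO_{\cC}).
\end{equation*}
Since $\cC$ is an $\cE$-torsor, the filtration of $\pi_*\cO_{\cC}$ by degree
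along the fibers has successive quotients $S^0,S^1,S^2,\dots$. By the
hypothesis and $(*)$, the bundle $V$ is acyclic on $\cC$.

By Lemma \ref{equations}, the Koszul complex of $f_1,\dots,f_n$ is a finite
resolution of $\cO_{\cM}$ by trivial vector bundles on $\cC$. Tensoring it
with $V$, we obtain a finite resolution of $V|_{\cM}$ by direct sums of copies
of $V$. Hence $V|_{\cM}$ is acyclic.
\end{proof}

\section{Orthogonality}\label{sec:orth}

We end with the consequence relevant to the geometric Langlands
correspondence. For a subset $\bm{x}\subset\bP^1$ with $n-3$ elements, put
$\xi_{\bm{x}}:=\bigotimes_{z\in\bm{x}}\xi_z$.

\begin{Cor}\label{orthogonality}
Let $n\geq4$, and let $\bm{x}\neq\bm{y}$ be subsets of $\bP^1$ with $n-3$
elements each. Then $H^i(\cM,\xi_{\bm{x}}\otimes\xi_{\bm{y}})=0$ for all
$i\geq0$.
\end{Cor}

\begin{proof}
Some point of $\bm{x}$ is not in $\bm{y}$, and so it occurs exactly once among
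the $2(n-3)$ factors. Take it as $x_1$ in Theorem \ref{main}.
\end{proof}

When $\bm{x}$ is disjoint from $D$, the bundle $\xi_{\bm{x}}$ is the fiber at
$\bm{x}\in\Sym^{n-3}\bP^1$ of the family $\xi_{\bnu}$ of twisted $D$-modules
constructed in \cite[Section 6.1]{Mat}. Thus the orthogonality proved for
$n=5$ in \cite[Theorem 6.2]{Mat} holds for every $n\geq4$.

\section*{AI Declaration}
This paper was written by an AI system.

\end{document}
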